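\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Domain-independent optimal preconditioners]{Domain-independent stable decomposition and optimal preconditioners for fourth and higher order problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper constructs an explicit preconditioner for finite element discretisations of elliptic Dirichlet problems of order $2m$, for every $m$ and in every dimension. On an arbitrary shape-regular simplicial grid with $N$ elements it is applied in $O(N)$ operations. The condition number of the preconditioned system is bounded independently of $N$, of the grading of the grid, of a nonnegative reaction coefficient, and of the geometry and topology of the domain. No hierarchy of grids and no regularity of the boundary are needed. The construction reduces the problem to one on an exponentially large tree, which is solved exactly by sweeps over $O(N)$ cubes. Conforming, nonconforming and interior penalty methods are covered, and order reduced schemes for the bi-Laplacian and the fourth order curl equation are treated as applications.
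\end{abstract}

\maketitle

\section{Introduction}

A main reason for reducing the order of a fourth order problem is the wish to solve it as cheaply as a second order one. In the framework of S.~Zhang \cite{Z}, the problem is rewritten on three spaces of low regularity which are linked by a regular decomposition. A discretised decomposition then gives both a stable scheme and an auxiliary space preconditioner \cite{Xu,HX} whose building blocks are second order solvers. Related splittings are studied in \cite{Gal,CH,CuH}. Two obstacles separate this approach from an optimal solver on a general grid.

The first obstacle is the second order solver itself. Multilevel methods are optimal on nested grids, including graded bisection grids \cite{BPX,Osw,CNX}, and on quasi-uniform unstructured grids of a fixed domain \cite{Nep,Xu}. For general shape-regular grids, the best result for a geometric method that we know is due to Grasedyck, Wang and Xu \cite{GWX}, who obtain the convergence rate $1-O(1/\log N)$. For fourth order problems on planar unstructured grids, a solver of complexity $O(N\log N)$ is given in \cite{ZX}.

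The second obstacle is the domain. The constant of a regular decomposition is tied to an inf-sup constant of Stokes type, and it degenerates already on thin channels \cite{CO}. Multilevel methods also suffer. If a domain has many small holes at distance $\varepsilon$ from each other, no standard coarse function of width much larger than $\varepsilon$ satisfies the boundary condition, although the holes may have almost no effect on the solution. For second order problems, complicated boundaries are treated in \cite{KY,Y,HS} under assumptions on the geometry or on the grid.

In this paper both obstacles are removed for Dirichlet problems of every order $2m$. For any shape-regular simplicial grid with $N$ elements, and any of the usual discretisations with stiffness operator $A$, we construct a preconditioner $B$ such that
\[
\kappa(BA)\leqslant C,\qquad\text{and $B$ is applied in at most $CN$ operations.}
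\]
The constant depends only on $m$, the dimension, the shape regularity, the type of element and the bounds of the principal coefficient (Theorem \ref{thm:main}). The domain is just the union of the elements; it may have any number of holes, thin channels and reentrant corners. Setting up $B$ takes $O(N)$ arithmetic operations and the sorting of $O(N)$ indices. In particular, the order reduced scheme of \cite{Z} for the bi-Laplacian is solved in linear complexity with a constant that does not see the domain (Theorem \ref{thm:bilap}).

There are also fast solvers of an algebraic nature. For $m=1$ the problem can be reduced to a graph Laplacian \cite{BHV}, for which linear work is known in the planar case \cite{KM} and expected work $N(\log\log N)^{O(1)}$ in general \cite{JS}. This reduction is not available for $m\geqslant2$. Operator-adapted factorisations \cite{SSO} allow any order and rough coefficients, with polylogarithmic factors, for evenly distributed nodes in a Lipschitz domain. To our knowledge, the present result is new for $m=1$ in three dimensions. For $m\geqslant2$ we know of no earlier linear complexity bound on general shape-regular grids, even for a fixed domain.

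The method is as follows. We attach a polynomial to each of $O(N)$ overlapping cubes, glue these polynomials by B-splines, and impose the boundary condition by a penalty. Since the cubes overlap, each has several parents, and exact elimination would produce dense matrices. We therefore make one copy of a cube for each of its lines of ancestors. This gives a tree, on which elimination causes no fill-in. All copies of a cube carry the same matrices, so the tree is never formed. The copies are recombined by convex combinations, and convexity controls the penalty with constant one. Thus no constant accumulates over the levels.

Several ingredients are borrowed. We use the fictitious space principle \cite{Nep,Xu}, an auxiliary hierarchy of boxes as in \cite{GWX}, multilevel partition of unity expansions as in \cite{DDP}, and Dorronsoro's estimate \cite{Dor}. Two-sweep elimination on trees, including trees of overlapping regions, is known in statistical signal processing \cite{CWB,IFW}. The construction is also suggested by averaging over dyadic grids \cite{GJ} and by the comparison of Euclidean capacities with capacities on trees \cite{BP}. What is new is the implicit tree and its equivalence with the Dirichlet problem, uniformly in the domain.

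Section \ref{sec:tree} introduces the tree problem and the algorithm that solves it. Section \ref{sec:dec} proves the stable decomposition, and Section \ref{sec:main} the main theorem. Section \ref{sec:app} treats two order reduced schemes, and Section \ref{sec:con} contains concluding remarks.

Throughout, $m\geqslant1$ and $n\geqslant2$. We write $\|\cdot\|_G$ for the norm of $L^2(G)$, $|\cdot|_{i,G}$ for the seminorm of $H^i(G)$, and $P_k$ for the polynomials of degree at most $k$ on $\R^n$. A symmetric bilinear form $b$ is identified with the corresponding operator into the dual space, and $b[p]:=b(p,p)$. The symbols $\lesssim$ and $\eqsim$ denote inequality and equivalence up to constants which depend only on $m$, $n$, the shape constant $\sigma$ below and, from Section \ref{sec:main} on, the constants in the hypotheses made there. They do not depend on the domain. Operations are counted in real arithmetic, with rounding and logarithms at unit cost.

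\section{Reduction of a high order problem to a tree}\label{sec:tree}

\subsection{Subdivisions and broken norms}

Let $\T$ be a conforming grid of $N$ closed simplices in $\R^n$. Each $T\in\T$ has diameter $h_T$ and contains a ball of diameter $h_T/\sigma$. We assume that any two elements are joined by a chain of elements in which consecutive ones share a face, that is, a subsimplex of dimension $n-1$. Let $\Omega$ be the interior of the union of the elements. Nothing else is assumed about $\Omega$. By scaling we take $\diam\Omega=1$. The function $h$ equals $h_T$ on $T$.

A face is a boundary face if it belongs to only one element. A vertex is interior if it lies in $\Omega$. Let $\T^\partial$ be the set of elements having at least one vertex which is not interior.

Elements with a common face have comparable diameters, and each vertex belongs to $\lesssim1$ elements. For a vertex $z$ of $T$, let $\omega(T,z)$ be the union of the elements that can be reached from $T$ by crossing faces through $z$. Suppose that none of its faces through $z$ is a boundary face. Take a small ball around $z$ and remove the subsimplices of dimension $n-2$. In the remaining connected set $\omega(T,z)$ is open and closed, so $\omega(T,z)$ contains the ball. It follows that $\omega(T,z)$ is the whole star $\omega_z$ of $z$ if $z$ is interior, and that it has a boundary face otherwise. Put
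\[
\omega_T:=\bigcup_{z\text{ vertex of }T}\omega(T,z).
\]
This patch is connected through faces and consists of $\lesssim1$ elements of diameter $\eqsim h_T$. It has a boundary face if $T\in\T^\partial$. Each element lies in $\lesssim1$ patches.

Let $H^m(\T)$ and $P_k(\T)$ be the spaces of functions which are elementwise in $H^m$ and in $P_k$. Let $\pi_T$ be the $L^2(T)$ projection onto $P_{m-1}$, and $\pi$ the corresponding projection onto $P_{m-1}(\T)$. Define
\[
\|v\|_{m,h}^2:=\sum_{T}|v|_{m,T}^2+\sum_F\sum_{i=0}^{m-1}h_F^{2i+1-2m}\|[\![\nabla^iv]\!]\|_F^2 .
\]
Here $F$ runs over all faces, $h_F=\diam F$, and $[\![\cdot]\!]$ is the jump across $F$, or the trace if $F$ is a boundary face. We use the standard local estimates
\begin{equation}\label{eq:trace}
\|v-\pi_Tv\|_T\lesssim h_T^m|v|_{m,T},\qquad
\sum_{i=0}^{m-1}h_T^{2i+1-2m}\|\nabla^iv\|_{\partial T}^2\lesssim h_T^{-2m}\|v\|_T^2+|v|_{m,T}^2 .
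\end{equation}
The next lemma is a local form of the broken Poincar\'e inequality (cf.~\cite{BWZ}).

\begin{lemma}\label{lem:poin}
For $v\in H^m(\T)$ there are polynomials $q_T\in P_{m-1}$, with $q_T=0$ for $T\in\T^\partial$, such that
\[
\sum_Th_T^{-2m}\|v-q_T\|_{\omega_T}^2\lesssim\|v\|_{m,h}^2 .
\]
\end{lemma}

\begin{proof}
Let $s_T^2$ be the sum of those terms of $\|v\|_{m,h}^2$ which belong to the elements of $\omega_T$ and to their faces. Then $\sum_Ts_T^2\lesssim\|v\|_{m,h}^2$. If $F$ is a face in $\omega_T$ and $r\in P_{m-1}$, Taylor expansion at the points of $F$ gives
\[
\|r\|_{\omega_T}\lesssim\sum_{i=0}^{m-1}h_T^{i+1/2}\|\nabla^ir\|_F .
\]
Together with \eqref{eq:trace}, this gives $\|\pi_Kv-\pi_{K'}v\|_{\omega_T}\lesssim h_T^ms_T$ if $K,K'\subset\omega_T$ share a face. It also gives $\|\pi_Kv\|_{\omega_T}\lesssim h_T^ms_T$ if $K\subset\omega_T$ has a boundary face. Take $q_T=0$ for $T\in\T^\partial$ and $q_T=\pi_Tv$ otherwise. Summing along chains in $\omega_T$ yields $\|v-q_T\|_{\omega_T}\lesssim h_T^ms_T$.
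\end{proof}

Fix numbers $\mu_T$ such that
\begin{equation}\label{eq:mu}
0\leqslant\mu_T\leqslant h_T^{-2m}\quad(T\in\T),\qquad \mu_T=h_T^{-2m}\quad(T\in\T^\partial),
\end{equation}
and set
\[
\tn{v}^2:=\|v\|_{m,h}^2+\sum_T\mu_T\|v\|_T^2 .
\]

\subsection{Overlapping cubes}

Put $\rho=m+2$. Let $\beta$ be the tensor product cardinal B-spline of degree $m+1$ in each variable. It is nonnegative, is supported in $[0,\rho]^n$, and has bounded derivatives up to order $m+1$. A \emph{cube of level} $j\geqslant0$ is a set
\[
Q=2^{-j}(\nu+[0,\rho]^n),\qquad\nu\in\mathbb Z^n,
\]
and we write $\ell_Q=2^{-j}$ and $\theta_Q(x)=\beta(2^jx-\nu)$. On each level the cubes have bounded overlap, and the functions $\theta_Q$ sum to one.

The \emph{children} of $Q$ are the cubes $Q'$ of level $j+1$ with index $2\nu+\kappa$, where $\kappa\in\{0,\dots,\rho\}^n$; we call $Q$ a \emph{parent} of $Q'$. The union of the children is $Q$. A cube has $\lesssim1$ children and $\lesssim1$ parents. Put
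\[
t_{QQ'}:=\prod_{i=1}^n2^{1-\rho}\binom{\rho}{\kappa_i}>0 .
\]
The refinement equation of the B-spline and the binomial theorem give
\begin{equation}\label{eq:mask}
\theta_Q=\sum_{Q'\text{ child of }Q}t_{QQ'}\theta_{Q'},\qquad\qquad\sum_{Q\text{ parent of }Q'}t_{QQ'}=1 .
\end{equation}

Define the level $j(T)\geqslant0$ of an element by $2^{-j(T)-1}<h_T\leqslant2^{-j(T)}$. Let $\Q_T$ be the set of the $\lesssim1$ cubes of level $j(T)$ which meet $T$. Let $\Q$ be the set of all cubes which, for some $T\in\T$, meet $T$ and have level at most $j(T)$. Equivalently, $\Q$ consists of the cubes in the sets $\Q_T$ and all their ancestors. In particular, every parent of a cube in $\Q$ is in $\Q$.

\begin{lemma}\label{lem:count}
$\#\Q\lesssim N$.
\end{lemma}

\begin{proof}
Let $Q\in\Q$ and $\ell=\ell_Q$. Choose an element $T_0$ which meets $Q$ and has $h_{T_0}\leqslant\ell$. Since $\diam\Omega=1$, there is a chain $T_0,T_1,\dots$ of distinct elements, consecutive ones sharing a face, whose diameters sum to at least $1/2$. Stop at the first index $r$ with $h_{T_0}+\dots+h_{T_r}\geqslant\ell/2$. Neighbours have comparable diameters, so $T_0,\dots,T_r$ have diameter at most $C\ell$ and lie within distance $C\ell$ of $Q$, where $C\lesssim1$. Hence
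\[
1\leqslant2\sum\{h_T/\ell:\ h_T\leqslant C\ell,\ \dist(T,Q)\leqslant C\ell\}.
\]
A given element occurs on the right for $\lesssim1$ cubes of each level. Summing over $Q$ gives
\[
\#\Q\lesssim\sum_T\ \sum_{j\geqslant0:\ 2^jh_T\leqslant C}2^jh_T\lesssim N.\qedhere
\]
\end{proof}

\subsection{The algorithm}

For $Q\in\Q$ define two forms on $P_m$ by
\[
\Lambda_Q(p,q):=\ell_Q^{-2m}\int_Qpq,\qquad
M_Q(p,q):=\sum_{T:\,Q\in\Q_T}\mu_T\int_T\theta_Q\,pq .
\]
Below, $Q'$ runs over the children of $Q$ which belong to $\Q$, and $P$ runs over the parents of $Q$. Empty sums are zero.

\smallskip
\noindent\emph{Setup.} From the finest level to level $0$, compute
\begin{equation}\label{eq:setup}
C_Q=M_Q+\sum_{Q'}t_{QQ'}\big(\Lambda_{Q'}-\Lambda_{Q'}G_{Q'}\Lambda_{Q'}\big),\qquad G_Q=(\Lambda_Q+C_Q)^{-1}.
\end{equation}

\noindent\emph{Application.} Given a linear functional $f$ on $P_{m-1}(\T)$, put
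\[
\langle f_Q,p\rangle:=\sum_{T:\,Q\in\Q_T}\langle f,\pi_T(\theta_Qp)\rangle,\qquad p\in P_m,
\]
where $\pi_T(\theta_Qp)$ is extended by zero outside $T$. From the finest level to level $0$, compute
\begin{equation}\label{eq:up}
g_Q=f_Q+\sum_{Q'}t_{QQ'}\Lambda_{Q'}G_{Q'}g_{Q'} .
\end{equation}
From level $0$ to the finest level, compute the polynomials
\begin{equation}\label{eq:down}
p_Q=G_Q\Big(g_Q+\Lambda_Q\sum_Pt_{PQ}\,p_P\Big).
\end{equation}
The result $B_0f\in P_{m-1}(\T)$ is given by
\[
(B_0f)|_T:=\pi_T\sum_{Q\in\Q_T}\theta_Qp_Q .
\]

By induction $C_Q\geqslant0$, because $0\leqslant\Lambda-\Lambda(\Lambda+C)^{-1}\Lambda\leqslant\Lambda$ whenever $\Lambda>0$ and $C\geqslant0$. So $G_Q$ is well defined. The same inequality gives $\Lambda_Q+C_Q\eqsim\Lambda_Q$; in scaled monomial bases, all matrices to be inverted are uniformly well conditioned.

All matrices have size at most $\dim P_m$. Each integral is the integral of a piecewise polynomial over $\lesssim1$ polytopes of bounded complexity. By Lemma \ref{lem:count}, the setup and each application take $\lesssim N$ operations. The set $\Q$ and its parent relation are built level by level from the finest one. Duplicates are removed by sorting, at a total cost of $\lesssim N\log(N+1)$ comparisons.

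\subsection{The tree problem}

A \emph{path} is a sequence $\gamma=(Q_0,\dots,Q_j)$ of cubes in $\Q$ such that $Q_0$ has level $0$ and each $Q_i$ is a parent of $Q_{i+1}$. Its end is $e(\gamma)=Q_j$, and its weight is
\[
w_\gamma:=\prod_{i=0}^{j-1}t_{Q_iQ_{i+1}}>0 .
\]
For $j\geqslant1$, let $\gamma^-$ be $\gamma$ without its last cube. With $\gamma^-$ as the unique predecessor of $\gamma$, the paths form a finite union of trees. By \eqref{eq:mask} and induction on the level,
\begin{equation}\label{eq:prob}
\sum_{e(\gamma)=Q}w_\gamma=1\qquad\text{for every }Q\in\Q .
\end{equation}

Let $W$ be the space of all families $x=(x_\gamma)$ of polynomials $x_\gamma\in P_m$, indexed by the paths. We put $x_{\gamma^-}=0$ if $\gamma$ consists of one cube. On $W$ define the positive definite form
\begin{equation}\label{eq:E}
E[x]:=\sum_\gamma w_\gamma\Big(\Lambda_{e(\gamma)}[x_\gamma-x_{\gamma^-}]+M_{e(\gamma)}[x_\gamma]\Big).
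\end{equation}
Define $R:W\to P_{m-1}(\T)$ in three steps:
\begin{equation}\label{eq:R}
\bar x_Q:=\sum_{e(\gamma)=Q}w_\gamma x_\gamma,\qquad
\hat x|_T:=\sum_{Q\in\Q_T}\theta_Q\bar x_Q,\qquad Rx:=\pi\hat x .
\end{equation}
A path ending at $Q$ is a path ending at a parent of $Q$, followed by $Q$. Therefore
\begin{equation}\label{eq:parent}
\sum_{e(\gamma)=Q}w_\gamma x_{\gamma^-}=\sum_Pt_{PQ}\,\bar x_P .
\end{equation}
The dimension of $W$ can be exponential in $N$. Nevertheless, the algorithm solves the problem on $W$ exactly.

\begin{lemma}\label{lem:exact}
$B_0=RE^{-1}R^*$.
\end{lemma}

\begin{proof}
The family $x=E^{-1}R^*f$ minimises
\[
E[x]-2\langle f,Rx\rangle=\sum_\gamma w_\gamma\Big(\Lambda_{e(\gamma)}[x_\gamma-x_{\gamma^-}]+M_{e(\gamma)}[x_\gamma]-2\langle f_{e(\gamma)},x_\gamma\rangle\Big).
\]
Let $\gamma$ end at $Q$. Consider the terms indexed by $\gamma$ and by its proper extensions, and minimise their sum over the variables of the proper extensions. We claim that the result is
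\begin{equation}\label{eq:claim}
w_\gamma\Big(\Lambda_Q[x_\gamma-x_{\gamma^-}]+C_Q[x_\gamma]-2\langle g_Q,x_\gamma\rangle\Big)+\text{const}.
\end{equation}
This is clear if $Q$ has no child in $\Q$. Whenever it holds, \eqref{eq:claim} is minimised in $x_\gamma$ by
\begin{equation}\label{eq:back}
x_\gamma=G_Q(g_Q+\Lambda_Qx_{\gamma^-}),
\end{equation}
and the minimum is
\[
w_\gamma\Big((\Lambda_Q-\Lambda_QG_Q\Lambda_Q)[x_{\gamma^-}]-2\langle\Lambda_QG_Qg_Q,x_{\gamma^-}\rangle\Big)+\text{const}.
\]
The extensions of $\gamma$ by one cube are the paths $(\gamma,Q')$. They have weights $w_\gamma t_{QQ'}$, and their subtrees are disjoint. So \eqref{eq:claim} follows by induction from \eqref{eq:setup} and \eqref{eq:up}.

The minimiser thus satisfies \eqref{eq:back} for every $\gamma$. Multiply by $w_\gamma$ and sum over the paths ending at $Q$. By \eqref{eq:prob} and \eqref{eq:parent}, the polynomials $\bar x_Q$ satisfy \eqref{eq:down}. Hence $\bar x_Q=p_Q$ and $Rx=B_0f$.
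\end{proof}

\begin{remark}
If all $M_Q$ were zero, $B_0$ would be an additive multilevel preconditioner of BPX type. The boundary enters only through the factors $G_Q\Lambda_Q$, which damp a polynomial as it passes to finer levels. The form $C_Q$ plays the role of a capacity of the part of the boundary in $Q$, with one value for each polynomial.
\end{remark}

\section{Continuous and discretised stable decompositions}\label{sec:dec}

\subsection{Two multilevel estimates on the whole space}

The first estimate is the $L^2$ case of a theorem of Dorronsoro \cite{Dor}, and the second is a standard consequence of inverse inequalities. We include the short proofs.

\begin{lemma}\label{lem:jackson}
For $u\in H^m(\R^n)$ and a cube $Q$, let $\varepsilon_Q:=\min_{p\in P_m}\|u-p\|_Q$. Then, summing over all cubes of all levels,
\[
\sum_Q\ell_Q^{-2m}\varepsilon_Q^2\lesssim|u|_{m,\R^n}^2 .
\]
\end{lemma}

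\begin{proof}
Let $\mathcal Fu$ be the Fourier transform of $u$, and let $u^j$ be the part of $u$ with frequencies $|\xi|\leqslant2^j$. For $Q$ of level $j$, the Bramble--Hilbert lemma gives
\[
\varepsilon_Q\lesssim\|u-u^j\|_Q+2^{-j(m+1)}|u^j|_{m+1,Q}.
\]
By bounded overlap and Plancherel's theorem, the sum in the lemma is
\[
\lesssim\int_{\R^n}|\mathcal Fu(\xi)|^2\sum_{j\geqslant0}4^{jm}\min\{1,(2^{-j}|\xi|)^{2m+2}\}\,d\xi .
\]
The inner sum splits at $2^j=|\xi|$ into two geometric series, and is $\lesssim|\xi|^{2m}$.
\end{proof}

\begin{lemma}\label{lem:bernstein}
Let $d_Q\in P_m$ for $Q\in\Q$. Let $z_j$ be the sum of $\theta_Qd_Q$ over the cubes $Q\in\Q$ of level $j$. Then
\[
\Big|\sum_jz_j\Big|_{m,\R^n}^2+\sum_j4^{jm}\|z_j\|_{\R^n}^2\lesssim\sum_{Q\in\Q}\Lambda_Q[d_Q].
\]
\end{lemma}

\begin{proof}
Let $\delta_j^2$ be the sum of $\Lambda_Q[d_Q]$ over level $j$. Bounded overlap and inverse inequalities for polynomials give
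\[
|z_j|_{s,\R^n}\lesssim2^{j(s-m)}\delta_j,\qquad s=0,\dots,m+1 .
\]
The case $s=0$ bounds the second term. For $i\leqslant j$, one integration by parts gives
\[
|(\nabla^mz_i,\nabla^mz_j)|\lesssim|z_i|_{m+1,\R^n}|z_j|_{m-1,\R^n}\lesssim2^{i-j}\delta_i\delta_j .
\]
Summation over $i$ and $j$ bounds the first term.
\end{proof}

\subsection{A smooth lifting}

\begin{lemma}\label{lem:lift}
For every $v\in H^m(\T)$ there is $u\in C_0^\infty(\Omega)$ such that
\[
|u|_{m,\R^n}+\|h^{-m}(v-u)\|_\Omega\lesssim\|v\|_{m,h}.
\]
\end{lemma}

\begin{proof}
Let $z$ be an interior vertex and $h_z=\diam\omega_z$. Its piecewise linear hat function $\lambda_z$, extended by zero, is Lipschitz on $\R^n$ with constant $\lesssim h_z^{-1}$. Mollify the indicator function of $\{\lambda_z\geqslant1/(2n+2)\}$ with radius a small fixed multiple of $h_z$. This gives a smooth function $\chi_z\geqslant0$ with compact support in the interior of $\omega_z$, such that
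\[
\chi_z=1\ \text{ where }\lambda_z\geqslant\tfrac1{n+1},\qquad|\nabla^i\chi_z|\lesssim h_z^{-i}\quad(0\leqslant i\leqslant m).
\]
Fix a smooth function $\eta\geqslant1/2$ on $\R$ with $\eta(s)=s$ for $s\geqslant1$, and put
\[
\psi_z:=\chi_z\Big/\eta\Big(\sum_{z'\text{ interior}}\chi_{z'}\Big).
\]
On an element $T$, only the functions $\psi_z$ of its own vertices can be nonzero, and $|\nabla^i\psi_z|\lesssim h_T^{-i}$ there. If $T\notin\T^\partial$, then $\sum_z\chi_z\geqslant1$ on $T$, because at each point some barycentric coordinate is at least $1/(n+1)$. So $\sum_z\psi_z=1$ on such an element.

Let $r_z$ be the $L^2(\omega_z)$ projection of $v$ onto $P_{m-1}$, and set $u:=\sum_z\psi_zr_z$. Take $q_T$ from Lemma \ref{lem:poin}. On each $T$, either $\sum_z\psi_z=1$ or $q_T=0$. In both cases
\[
u-q_T=\sum_z\psi_z(r_z-q_T)\quad\text{on }T .
\]
For an interior vertex $z$ of $T$ we have $\omega_z\subset\omega_T$, and $r_z-q_T$ is the projection of $v-q_T$. Thus $\|r_z-q_T\|_T\leqslant\|v-q_T\|_{\omega_T}$. By inverse inequalities,
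\[
|u|_{m,T}+h_T^{-m}\|u-q_T\|_T\lesssim h_T^{-m}\|v-q_T\|_{\omega_T}.
\]
Square, sum over $T$, and use Lemma \ref{lem:poin}.
\end{proof}

\subsection{The decomposition}

We can now compare the tree problem with the broken norm.

\begin{theorem}\label{thm:dec}
Let the weights $\mu_T$ satisfy \eqref{eq:mu}.
\begin{enumerate}
\item For every $x\in W$, $\ \tn{Rx}^2\lesssim E[x]$.
\item For every $v\in H^m(\T)$ there is $x\in W$ such that
\[
E[x]+\|h^{-m}(v-Rx)\|_\Omega^2\lesssim\tn{v}^2 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $d_Q:=\bar x_Q-\sum_Pt_{PQ}\bar x_P$. By \eqref{eq:parent},
\[
d_Q=\sum_{e(\gamma)=Q}w_\gamma(x_\gamma-x_{\gamma^-}).
\]
By \eqref{eq:prob}, both $d_Q$ and $\bar x_Q$ are convex combinations. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\sum_{Q\in\Q}\big(\Lambda_Q[d_Q]+M_Q[\bar x_Q]\big)\leqslant E[x].
\end{equation}
The functions $\theta_Q$ with $Q\in\Q_T$ form a partition of unity on $T$. A second use of Jensen's inequality therefore gives
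\begin{equation}\label{eq:penalty}
\sum_T\mu_T\|\hat x\|_T^2\leqslant\sum_{Q\in\Q}M_Q[\bar x_Q]\leqslant E[x].
\end{equation}

Define $z_j$ from the $d_Q$ as in Lemma \ref{lem:bernstein}, and put $u:=\sum_jz_j\in H^m(\R^n)$. Fix $T$. For $j\leqslant j(T)$, all cubes of level $j$ which meet $T$ belong to $\Q$. Let $y_j$ be the sum of $\theta_Q\bar x_Q$ over these cubes, and let $y_{-1}=0$. By \eqref{eq:mask}, on $T$ we have
\[
y_j-z_j=\sum_Q\theta_Q\sum_Pt_{PQ}\bar x_P=\sum_P\theta_P\bar x_P=y_{j-1}.
\]
Hence $\hat x=y_{j(T)}=\sum_{j\leqslant j(T)}z_j$ on $T$. The Cauchy--Schwarz inequality then gives, pointwise on $T$,
\[
h_T^{-2m}|u-\hat x|^2\lesssim4^{mj(T)}\Big|\sum_{j>j(T)}z_j\Big|^2\lesssim\sum_j4^{jm}|z_j|^2 .
\]
Integrate over $\Omega$, and use Lemma \ref{lem:bernstein} and \eqref{eq:jensen}. We obtain
\[
|u|_{m,\R^n}^2+\|h^{-m}(u-\hat x)\|_\Omega^2\lesssim E[x].
\]
Let $y=Rx=\pi\hat x$. Since $u-y=(u-\pi u)+\pi(u-\hat x)$, it follows from \eqref{eq:trace} that
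\begin{equation}\label{eq:uy}
|u|_{m,\R^n}^2+\|h^{-m}(u-y)\|_\Omega^2\lesssim E[x].
\end{equation}

We now estimate the terms of $\tn{y}^2$. The seminorms $|y|_{m,T}$ vanish. On interior faces, $[\![\nabla^iy]\!]=[\![\nabla^i(y-u)]\!]$ for $i<m$, so these terms are bounded by \eqref{eq:trace} and \eqref{eq:uy}. A boundary face belongs to an element $T\in\T^\partial$, and by \eqref{eq:trace} its terms are $\lesssim h_T^{-2m}\|y\|_T^2=\mu_T\|y\|_T^2$. Finally $\|y\|_T\leqslant\|\hat x\|_T$, so $\sum_T\mu_T\|y\|_T^2\leqslant E[x]$ by \eqref{eq:penalty}. This proves (1).

(2) Take $u$ from Lemma \ref{lem:lift}. Since $\mu_T\leqslant h_T^{-2m}$,
\begin{equation}\label{eq:u}
|u|_{m,\R^n}^2+\|h^{-m}(v-u)\|_\Omega^2+\sum_T\mu_T\|u\|_T^2\lesssim\tn{v}^2 .
\end{equation}
Let $u_Q$ be the $L^2(Q)$ projection of $u$ onto $P_m$, so that $\|u-u_Q\|_Q=\varepsilon_Q$. Choose $x_\gamma:=u_{e(\gamma)}$. Then $\bar x_Q=u_Q$, and by \eqref{eq:prob},
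\[
E[x]=\sum_{Q\in\Q\text{ of level }0}\|u_Q\|_Q^2+\sum_{Q\in\Q}\sum_Pt_{PQ}\Lambda_Q[u_Q-u_P]+\sum_{Q\in\Q}M_Q[u_Q].
\]
The first sum is $\lesssim\|u\|_{\R^n}^2\lesssim|u|_{m,\R^n}^2$, by the Friedrichs inequality on a ball of radius one containing $\Omega$. In the second sum $Q\subset P$, so $\|u_Q-u_P\|_Q\leqslant\varepsilon_Q+\varepsilon_P$. By Lemma \ref{lem:jackson} this sum is $\lesssim|u|_{m,\R^n}^2$.

For $Q\in\Q_T$ we have $h_T\eqsim\ell_Q$. As the elements have disjoint interiors,
\begin{equation}\label{eq:X}
X:=\sum_Th_T^{-2m}\sum_{Q\in\Q_T}\int_T\theta_Q|u-u_Q|^2\lesssim\sum_Q\ell_Q^{-2m}\varepsilon_Q^2\lesssim|u|_{m,\R^n}^2 .
\end{equation}
The third sum is at most $2\sum_T\mu_T\|u\|_T^2+2X$. Thus $E[x]\lesssim\tn{v}^2$ by \eqref{eq:u}.

Jensen's inequality also gives $\|h^{-m}(u-\hat x)\|_\Omega^2\leqslant X$. Write
\[
v-Rx=(v-u)+(u-\pi u)+\pi(u-\hat x).
\]
The three terms are bounded by \eqref{eq:u}, \eqref{eq:trace} and \eqref{eq:X}, respectively. This proves (2).
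\end{proof}

\section{An optimal preconditioner for problems of order $2m$}\label{sec:main}

\subsection{The discretised problem}

Let $V_h\subset H^m(\T)$ be a finite element space with basis $\{\varphi_i\}$, and let $a_h$ be a symmetric bilinear form on $V_h$. Let $c_T\geqslant0$ be arbitrary numbers, representing a reaction coefficient. We make the following hypotheses.
\begin{enumerate}
\item[(H1)] The stiffness matrix has $\lesssim N$ nonzero entries, and
\[
a_h[v]\eqsim\|v\|_{m,h}^2+\sum_Tc_T\|v\|_T^2,\qquad v\in V_h .
\]
Moreover, $|v|_{m,T}\lesssim h_T^{-m}\|v\|_T$ for all $T$ and all $v\in V_h+P_{m-1}(\T)$.
\item[(H2)] On each element, $\lesssim1$ basis functions are nonzero. The elements $T$ on which $\varphi_i$ is nonzero have comparable diameters and satisfy $\|\varphi_i\|_T\eqsim\|\varphi_i\|_\Omega$. For $v=\sum_iv_i\varphi_i$ and each $T$,
\[
\sum_i\|v_i\varphi_i\|_T^2\lesssim\|v\|_T^2 .
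\]
\item[(H3)] There is a linear map $I_h:P_{m-1}(\T)\to V_h$ with $\|I_hy\|_T\lesssim\|y\|_{\omega_T}$ for all $T$, such that $I_hq=q$ on $T$ whenever $q\in P_{m-1}$ and $T\notin\T^\partial$.
\end{enumerate}

These hypotheses are local, and they hold for the usual discretisations of the Dirichlet problem with constants independent of $\Omega$. For a nodal element whose shape functions contain $P_{m-1}$, the inverse inequality and (H2) follow by scaling. To define $I_h$, consider a degree of freedom attached to a subsimplex. If the subsimplex has an interior vertex, average the values from the elements containing it; otherwise take the value zero. Then (H3) holds.

For conforming elements the jumps vanish, so the equivalence in (H1) is the ellipticity of the form. This covers, for instance, the Lagrange elements for $m=1$ and the Argyris and Hsieh--Clough--Tocher elements for $m=2$. For the Crouzeix--Raviart, Morley and Wang--Xu elements \cite{WX}, weak continuity bounds the jumps on a face by the seminorms on the adjacent elements. For symmetric interior penalty methods such as \cite{BS}, with a sufficiently large fixed penalty, (H1) is the usual stability estimate.

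\subsection{The preconditioner}

Let $\T^*:=\{T:c_T>h_T^{-2m}\}$, and choose
\[
\mu_T=h_T^{-2m}\ \text{ for }T\in\T^\partial\cup\T^*,\qquad\mu_T=c_T\ \text{ otherwise}.
\]
Let $B_0$ be the operator of Section \ref{sec:tree} for these weights. Let $Jy$ be obtained from $I_hy$ by deleting the basis functions which are nonzero on some element of $\T^*$. Let $D[v]:=\sum_iv_i^2a_h[\varphi_i]$ be the diagonal of the stiffness matrix. The preconditioner is
\begin{equation}\label{eq:B}
B:=D^{-1}+JB_0J^* .
\end{equation}
The following theorem is the main result.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H3)}. Then
\[
\langle B^{-1}v,v\rangle\eqsim a_h[v],\qquad v\in V_h .
\]
The operator $B$ is set up in $\lesssim N$ arithmetic operations and $\lesssim N\log(N+1)$ comparisons. It is stored and applied at cost $\lesssim N$. All constants depend only on $m$, $n$, $\sigma$ and the constants in {\rm(H1)--(H3)}. In particular, they are independent of $\Omega$, of $N$, of the ratio $\max h_T/\min h_T$, and of the numbers $c_T$.

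Consequently, for $0<\epsilon\leqslant1/2$, the preconditioned conjugate gradient method reduces the energy norm of the error by the factor $\epsilon$ in $\lesssim N\log(1/\epsilon)$ operations.
\end{theorem}

\begin{proof}
By (H2) and (H3), $\dim V_h\lesssim N$ and the matrix of $J$ has $\lesssim N$ nonzero entries. The cost estimates thus follow from Section \ref{sec:tree}.

By Lemma \ref{lem:exact}, $B=D^{-1}+(JR)E^{-1}(JR)^*$. The fictitious space identity \cite{Nep,Xu}, which follows from the Lagrange multiplier rule, then reads
\begin{equation}\label{eq:fict}
\langle B^{-1}v,v\rangle=\min\{D[v_0]+E[x]:\ v_0\in V_h,\ x\in W,\ v=v_0+JRx\}.
\end{equation}

\emph{Step 1: the diagonal.} By (H1) and \eqref{eq:trace},
\begin{equation}\label{eq:inv}
\tn{v}\lesssim\|h^{-m}v\|_\Omega,\qquad v\in V_h+P_{m-1}(\T).
\end{equation}
Each term of the broken norm involves $\lesssim1$ basis functions. Hence (H1), (H2) and \eqref{eq:inv} give
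\begin{equation}\label{eq:diag}
a_h[v]\lesssim D[v]\lesssim\sum_T(h_T^{-2m}+c_T)\|v\|_T^2,\qquad v\in V_h .
\end{equation}

\emph{Step 2: the transfer.} Let $y\in P_{m-1}(\T)$, and take $q_T$ from Lemma \ref{lem:poin} for $y$. By (H3), $y-I_hy=(y-q_T)-I_h(y-q_T)$ on every $T$. Thus
\[
\|h^{-m}(y-I_hy)\|_\Omega\lesssim\|y\|_{m,h}.
\]
For each deleted basis function, choose an element of $\T^*$ on which it is nonzero. By (H2),
\[
\|h^{-m}(I_hy-Jy)\|_\Omega^2\lesssim\sum_{T\in\T^*}h_T^{-2m}\|I_hy\|_T^2
\lesssim\sum_{T}\mu_T\|y\|_T^2+\|h^{-m}(y-I_hy)\|_\Omega^2 .
\]
Therefore
\begin{equation}\label{eq:J}
\|h^{-m}(y-Jy)\|_\Omega\lesssim\tn{y}.
\end{equation}
Now $Jy$ vanishes on the elements of $\T^*$, and $c_T\leqslant\mu_T$ on the other elements. So (H1), \eqref{eq:inv} and \eqref{eq:J} give
\begin{equation}\label{eq:Jb}
a_h[Jy]\lesssim\tn{Jy}^2\lesssim\tn{y}^2 .
\end{equation}

\emph{Step 3: boundedness.} If $v=v_0+JRx$, then $a_h[v]\lesssim D[v_0]+E[x]$ by \eqref{eq:diag}, \eqref{eq:Jb} and Theorem \ref{thm:dec}(1). By \eqref{eq:fict}, $a_h[v]\lesssim\langle B^{-1}v,v\rangle$.

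\emph{Step 4: stable decomposition.} Let $v\in V_h$. Lemma \ref{lem:poin} gives
\[
\sum_{T\in\T^\partial}h_T^{-2m}\|v\|_T^2\lesssim\|v\|_{m,h}^2,
\]
and $\mu_T\leqslant c_T$ for $T\notin\T^\partial$. Hence $\tn{v}^2\lesssim a_h[v]$. Take $x$ from Theorem \ref{thm:dec}(2) and put $v_0:=v-JRx$. By \eqref{eq:J} and both parts of Theorem \ref{thm:dec},
\[
\|h^{-m}v_0\|_\Omega\leqslant\|h^{-m}(v-Rx)\|_\Omega+\|h^{-m}(Rx-JRx)\|_\Omega\lesssim\tn{v}.
\]
On the elements of $\T^*$ we have $v_0=v$, and on the others $c_T\leqslant h_T^{-2m}$. By \eqref{eq:diag},
\[
D[v_0]+E[x]\lesssim\|h^{-m}v_0\|_\Omega^2+\sum_{T\in\T^*}c_T\|v\|_T^2+\tn{v}^2\lesssim a_h[v].
\]
With \eqref{eq:fict}, this proves the equivalence. The last assertion is the standard estimate for the conjugate gradient method.
\end{proof}

\section{Optimal solvers for two order reduced schemes}\label{sec:app}

In this section $n=3$. Let $\mathsf L_{h0}$ be the continuous piecewise linear functions vanishing on $\partial\Omega$. Let $\mathbb N_{h0}$ and $\mathbb{RT}_{h0}$ be the lowest order edge and face element spaces with essential boundary conditions.

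\subsection{The bi-Laplacian equation}

Consider $\Delta(\alpha\Delta u)=f$ with clamped boundary conditions, where $0<\alpha_0\leqslant\alpha\leqslant\alpha_1$. For an edge $e=[a,b]$, let $t_e$ be its unit tangent from $a$ to $b$. Let $\mathsf L_{h0}^{+e}$ be $(\mathsf L_{h0})^3$ enriched by the bubbles $\lambda_a\lambda_bt_e$ of the edges not contained in $\partial\Omega$. Let $\Pi$ be the edge interpolation onto $\mathbb N_{h0}$, and $(\cdot,\cdot)_{\curl}$ the inner product of $H(\curl)$. Put
\[
b(\phi,\psi):=(\alpha\dv\phi,\dv\psi)+(\curl\phi,\curl\psi).
\]
For a load written as $\langle f_1,v\rangle+\langle f_2,\nabla v\rangle$, the scheme of \cite[Section 4]{Z} seeks $(u_h,\phi_h,\zeta_h)\in\mathsf L_{h0}\times\mathsf L_{h0}^{+e}\times\mathbb N_{h0}$ such that
\begin{equation}\label{eq:mixed}
\begin{aligned}
b(\phi_h,\psi)+(\Pi\psi-\nabla v,\zeta_h)_{\curl}&=\langle f_1,v\rangle+\langle f_2,\psi\rangle,\\
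(\Pi\phi_h-\nabla u_h,\eta)_{\curl}&=0,
\end{aligned}
\end{equation}
for all $(v,\psi,\eta)$ in the same product space. The stability of the full system rests on a regular decomposition, whose constant depends on $\Omega$. The multiplier can, however, be eliminated, which leads to an element of discrete Kirchhoff type (cf.~\cite{BBH}).

\begin{theorem}\label{thm:bilap}
The components $(u_h,\phi_h)$ of \eqref{eq:mixed} are determined by a sparse symmetric positive definite system with four unknowns at each interior vertex. This system satisfies {\rm(H1)--(H3)} with $m=2$ and $c_T=0$. Hence \eqref{eq:B} is a preconditioner for it of cost $O(N)$, and the condition number is bounded in terms of $\sigma$, $\alpha_0$ and $\alpha_1$ alone.
\end{theorem}

\begin{proof}
Since $\nabla\mathsf L_{h0}\subset\mathbb N_{h0}$, the second equation says that $(u_h,\phi_h)$ lies in
\[
Z_h:=\{(v,\psi)\in\mathsf L_{h0}\times\mathsf L_{h0}^{+e}:\ \Pi\psi=\nabla v\}.
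\]
For test pairs in $Z_h$, the multiplier drops out of the first equation. The constraint reads $\int_e\psi\cdot t_e=v(b)-v(a)$ on each edge $e=[a,b]$. It is trivial on boundary edges, and on any other edge it determines the coefficient of the bubble. So a pair in $Z_h$ is given freely by the values of $v$ and $\psi$ at the interior vertices.

On a tetrahedron consider the reduced cubic functions
\[
\sum_ia_i\lambda_i+\sum_{i<j}\lambda_i\lambda_j\big(b_{ij}+c_{ij}(\lambda_i-\lambda_j)\big).
\]
They form a space of dimension $16$ which contains $P_2$. Restriction to the edges shows that such a function is determined by its values and gradients at the vertices, and that its trace on a face is determined by the data on that face. Let $V_h$ be the corresponding Hermite space, with zero data at the boundary vertices. To $w\in V_h$ associate the pair $(v_w,\psi_w)\in Z_h$ whose vertex values are those of $w$ and $\nabla w$. This is an isomorphism. Set $a_h(w,w'):=b(\psi_w,\psi_{w'})$.

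The restriction $\psi_w|_T$ depends only on $w|_T$. It is constant if and only if the vertex data are those of an affine function, that is, if and only if $w|_T\in P_1$. By scaling and compactness of the set of admissible shapes,
\[
|\psi_w|_{1,T}\eqsim|w|_{2,T}.
\]
For $\psi\in H_0^1(\Omega)^3$ we have $|\psi|_{1,\Omega}^2=\|\dv\psi\|_\Omega^2+\|\curl\psi\|_\Omega^2$, on any open set. Thus $a_h[w]\eqsim\sum_T|w|_{2,T}^2$.

On every face, $[\![w]\!]=0$ and $[\![\nabla w]\!]$ vanishes at the vertices. So $h_F^{-1}\|[\![\nabla w]\!]\|_F^2$ is bounded by the squared $H^2$ seminorms on the adjacent elements, and $a_h[w]\eqsim\|w\|_{2,h}^2$. The remaining hypotheses hold because $V_h$ is a nodal finite element space. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{The fourth order curl equation}

The scheme of \cite[Section 5]{Z} is a symmetric saddle point system on $\mathbb N_{h0}\times\mathsf L_{h0}^{+f}\times\mathbb{RT}_{h0}$. Here $\mathsf L_{h0}^{+f}$ is $(\mathsf L_{h0})^3$ enriched by normal face bubbles. In this case we keep the regular decomposition, and Theorem \ref{thm:main} supplies the second order solver. For an indefinite system, the condition number means the ratio of the largest to the smallest modulus of an eigenvalue.

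\begin{corollary}
Let $\Omega$ be a fixed contractible Lipschitz polyhedron. On every shape-regular grid of $\Omega$, the following have symmetric positive definite preconditioners which are applied in $O(N)$ operations:
\begin{enumerate}
\item the $H(\curl)$ inner product on $\mathbb N_{h0}$ and the $H(\dv)$ inner product on $\mathbb{RT}_{h0}$;
\item the order reduced scheme of \cite[Section 5]{Z} for the fourth order curl equation.
\end{enumerate}
The condition numbers are bounded in terms of $\Omega$, $\sigma$ and the bounds of the coefficient.
\end{corollary}

\begin{proof}
Hiptmair and Xu \cite{HX} precondition the forms in (1), uniformly over shape-regular grids of $\Omega$, by Jacobi steps, sparse transfer operators and a fixed number of solves with the $H^1$ inner product on $\mathsf L_{h0}$. These solves may be replaced by any spectrally equivalent operator. Theorem \ref{thm:main} with $m=1$ provides one of cost $O(N)$. This proves (1).

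The space $\mathsf L_{h0}^{+f}$ splits stably in $H^1$ into $(\mathsf L_{h0})^3$ and the individual bubbles \cite[Section 3]{Z}. So its $H^1$ inner product also has such a preconditioner. The system in (2) is uniformly bounded and inf-sup stable in the norm of $H(\curl)\times H^1\times H(\dv)$ \cite[Section 5]{Z}. The block diagonal operator formed from the three preconditioners therefore gives a uniformly bounded condition number \cite{MW}.
\end{proof}

\section{Concluding remarks}\label{sec:con}

We have shown that a discretised Dirichlet problem of any order can be solved, to a fixed relative accuracy and after one setup, at a cost proportional to the number of elements. Shape regularity is the only geometric quantity that enters the constant. The decomposition of Theorem \ref{thm:dec} takes the place of the regular decomposition. Its analytic ingredients are estimates on the whole space and on single patches, so no extension operator, inf-sup constant or elliptic regularity of the domain is involved.

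The essential boundary condition is used in two places: functions are extended by zero, and the constraint is expressed by a pointwise penalty, to which Jensen's inequality applies. Natural boundary conditions on arbitrary domains and principal coefficients of high contrast do not have this form, and are not covered. For the fourth order curl equation our bound is optimal in $N$ but still depends on the domain; whether this dependence can be removed is left open. We have not tried to optimise the constants, which depend on the order, the dimension and the polynomial degree, and their practical size remains to be tested numerically.

\end{document}
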